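\documentclass[final]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ind{\mathbf{1}}
\def\dd{\mathrm{d}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{Worst-Case Networks and Optimal Guarantees\\ in Spatial Network Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Spatial network calculus turns a bound on the number of transmitters in a ball into a bound on interference, and hence into guarantees for all links. This work determines the best such guarantees in two settings. Under weak ball regulation, we give the optimal bound on the whole distribution of the shot-noise, for arbitrary fading. Under hardcore regulation, we prove that the triangular lattice is exactly the worst network once the hardcore distance is below a threshold. This holds for the usual bounded path loss models, including $\min\{1,r^{-\alpha}\}$, both without fading and with Rayleigh fading at every SINR threshold. An example shows that some restriction on the hardcore distance is necessary. For arbitrary hardcore distances, we prove a new explicit shot-noise bound. For the interference at a node of an ad hoc network with path loss exponent 3, 4, or 6, it is within $3.1\%$ of the optimum, whereas the previous bound exceeds the lattice value by about $50\%$.
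\end{abstract}

\section{Introduction}
The basic delay and backlog bounds of network calculus \cite{cruz} are valued in part because they are tight: a source that sends as early as its regulator allows attains them. Spatial network calculus, introduced by Feng and Baccelli \cite{FB}, carries the idea of regulation over to the locations of wireless transmitters. Its central result \cite[Theorem 1]{FB} is that a point process $\Phi$ has at most $\sigma+\rho r+\nu r^2$ points in every ball of radius $r$ if and only if, for every bounded non-increasing path loss $\ell\ge0$,
\begin{equation}\label{eq:A}
\sum_{x\in\Phi}\ell(\|x\|)\le A_\ell\triangleq\sigma\ell(0)+\int_0^\infty(\rho+2\nu r)\ell(r)\,\dd r.
\end{equation}
For fading with exponential moments, a Chernoff bound then gives a reliability guarantee for all links. The main examples are hardcore processes, whose points are at least $2H$ apart. For them, \cite[Lemma 3]{FB} gives
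\begin{equation}\label{eq:par}
\sigma=1,\qquad\rho=\frac{2\pi}{\sqrt{12}H},\qquad\nu=\frac{\pi}{\sqrt{12}H^2}.
\end{equation}
The achievability of these bounds is left open in \cite{FB}.

Later work has added transmit powers \cite{ZZF}, exclusion regions around the receiver \cite{FBR}, and regulation on rings \cite{ZGB}. All of these bounds retain the term in $\rho$, and so does the bound obtained from Oler's packing inequality \cite{oler}, which only lowers $\rho$ to $\pi/(2H)$. In the literature on carrier sensing, the triangular lattice is often taken to be the worst case because it is the densest packing; see, e.g., \cite{FLH}. It is also the network simulated in \cite{FB}, and its interference is studied in \cite{haenggi}. Density, however, is an average over the whole plane, whereas interference is measured at one location. We know of no earlier proof that the lattice is the worst case for a standard path loss model.

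\subsection{Summary of Results}
Section \ref{sec:ball} replaces \eqref{eq:A} by a bound in the stochastic order, which needs no assumption on the fading and is optimal under weak regulation (Theorem \ref{thm:eq}). This step is elementary.

Section \ref{sec:hc} contains the main results, which concern hardcore regulation. Theorem \ref{thm:cvx} is an explicit bound, valid for all $H$, in which the term in $\rho$ is absent. Theorem \ref{thm:lat} states that for small $H$, every hardcore configuration creates at most as much interference as a triangular lattice through the serving transmitter. The inequality has no error term, and only lattices attain it.

\subsection{Performance Guarantees}
Section \ref{sec:d2d} gives the optimal reliability guarantee under weak ball regulation, the exact condition on the fading under which it is non-trivial, and the exact worst-case reliability of dense hardcore bipolar networks. Section \ref{sec:adhoc} gives a nearly optimal closed-form bound for ad hoc networks with any hardcore distance.

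\subsection{Related Methods}
Stochastic orders have been applied to interference in \cite{BY,LT}. Our cells are a variant of those in a classical proof of Thue's theorem, for which see \cite{halesC}. Combining a local stability estimate with a rigidity argument is the usual route to planar crystallization \cite{theil,BPT}. Those works treat translation-invariant energies. Here the weight depends on the position, and the optimal value includes the discretization error of a lattice sum, which has to be matched exactly.

\section{Optimal Shot-Noise Regulation}\label{sec:ball}
\subsection{Definitions}
Let $\Phi$ (transmitters) and $\Psi$ (receivers) be jointly stationary point processes on $\R^2$. We write $b(x,r)$ and $B(x,r)$ for the open and closed balls, $o$ for the origin, and $N(r)\triangleq\Phi(b(o,r))$. The symbol $\Pr^o$ stands for $\Pr$ in the case of strong regulation, and for the Palm probability $\Pr^o_\Psi$ in the case of weak regulation. Let $g\colon(0,\infty)\to[0,\infty)$ be non-decreasing with $\liminf_{r\to\infty}g(r)/r^2>0$.

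\begin{definition}[$g$-ball regulation \cite{FB}]
$\Phi$ is $g$-ball regulated if $\Pr^o$-a.s., $N(r)\le g(r)$ for all $r>0$.
\end{definition}
\begin{definition}[Extremal radii]
For $k\ge1$, let $s_k\triangleq\inf\{r>0\colon g(r)\ge k\}$.
\end{definition}
Throughout, the marks $\{h_x\}$ are i.i.d., non-negative, and independent of $(\Phi,\Psi)$, and $h_0,h_1,\dots$ are i.i.d. with the same law.

\subsection{Equivalence}
\begin{theorem}[Optimal equivalence]\label{thm:eq}
$\Phi$ is $g$-ball regulated if and only if for every non-increasing $\ell\colon[0,\infty)\to[0,\infty)$, every law of the marks, and every $y\ge0$, $\Pr^o$-a.s.,
\begin{equation}\label{eq:st}
\Pr^o\Big(\sum_{x\in\Phi}h_x\ell(\|x\|)>y\,\Big|\,\Phi\Big)\le\Pr\Big(\sum_{k\ge1}h_k\ell(s_k)>y\Big).
\end{equation}
If $\ell$ is right-continuous, no smaller constant on the right is valid for all weakly $g$-ball regulated ergodic pairs $(\Phi,\Psi)$.
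\end{theorem}
\begin{proof}
Let $r_1\le r_2\le\cdots$ be the norms of the points of $\Phi$. Under regulation $r_k\ge s_k$, since otherwise $N(r)\ge k>g(r)$ for $r\in(r_k,s_k)$. Giving the mark $h_k$ to the $k$-th point proves \eqref{eq:st}. Conversely, $h\equiv1$ and $\ell=\ind_{[0,r)}$ give $N(r)\le\#\{k\colon s_k<r\}\le g(r)$.

For optimality, fix $n$ and $\epsilon>0$, and choose distinct points $z_1,\dots,z_n$ with $\|z_k\|=s_k+\epsilon$. Let $\Psi$ be a uniformly shifted copy of $M\mathbb Z^2$, with $M>2\max_k\|z_k\|$, and let $\Phi=\Psi+\{z_1,\dots,z_n\}$. Under $\Pr^o_\Psi$, we have $N(r)\le\#\{k\colon s_k<r\}$ for $r\le M/2$, and $N(r)\le36nr^2/M^2$ for $r>M/2$. So $\Phi$ is regulated if $M$ is large. Its shot-noise is at least $\sum_{k\le n}h_k\ell(s_k+\epsilon)$, which increases to $\sum_kh_k\ell(s_k)$ as $\epsilon\downarrow0$ and $n\uparrow\infty$.
\end{proof}

\begin{remark}
Let $g(r)=\sigma+\rho r+\nu r^2$, and let $\ell$ be continuous and vanish at infinity. Then $\sum_k\ell(s_k)=\int\lfloor g\rfloor\,\dd(-\ell)$, while $A_\ell=\int g\,\dd(-\ell)$. Thus \eqref{eq:st} sharpens \eqref{eq:A} even without fading. With fading, it controls the entire distribution, where \cite[Theorem 2]{FB} controls exponential moments.
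\end{remark}

The networks in this proof need only be regulated as seen from their receivers. A hardcore constraint holds around every location, so it leaves room for better bounds.

\section{Hardcore Regulation}\label{sec:hc}
\subsection{Definitions}
An \emph{$H$-packing} is a subset of $\R^2$ whose points are at mutual distances at least $2H$. A process is $H$-hardcore if it is a.s. an $H$-packing. By a \emph{lattice} we mean any rotated and translated copy of the triangular lattice $\Lambda_H$ with spacing $2H$. From now on $\rho$ and $\nu$ are given by \eqref{eq:par}.

In the lemmas and proofs we rescale so that $2H=1$, and set
\[
\lambda=2/\sqrt3,\qquad R=1/\sqrt3,\qquad\beta_0=\pi/6.
\]
Then $\lambda$ is the density of a lattice, $R$ is its covering radius, and $\nu=\pi\lambda$. Two points $x\ne x'$ of a packing $X$ are \emph{neighbors} if $\|x-x'\|<2R$. Their \emph{lens} is $b(x,R)\cap b(x',R)$.

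\begin{definition}[Cell and defect]
The cell of $x\in X$ is the function $\chi_x$ equal to $1/2$ on the lenses of $x$, to $1$ on the rest of $b(x,R)$, and to $0$ elsewhere. The defect of $x$ is $\delta(x)\triangleq\int\chi_x-1/\lambda$.
\end{definition}

Write the distances from $x$ to its neighbors as $2R\cos\beta_i$, with $0<\beta_i\le\beta_0$. The $i$-th lens has area $2c(\beta_i)$, where
\[
c(\beta)\triangleq R^2(\beta-\sin\beta\cos\beta),\qquad c_0\triangleq c(\beta_0).
\]
It lies in the sector of $b(x,R)$ of half-angle $\beta_i$ that points to the neighbor, and its centroid is at distance $R\cos\beta_i$ from $x$.

\begin{lemma}[Cells]\label{lem:cell}
The sectors of $x$ are disjoint, and $\sum_{x\in X}\chi_x\le1$, with equality a.e. if $X$ is a lattice. Moreover,
\begin{equation}\label{eq:def}
\delta(x)=\sum_i\Big(\frac{c_0\beta_i}{\beta_0}-c(\beta_i)\Big)+\frac{c_0}{\beta_0}\Big(\pi-\sum_i\beta_i\Big),
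\end{equation}
and every term on the right is non-negative.
\end{lemma}
\begin{proof}
For three points of $X$ and any $y$, we have $3\le\sum_{i<j}\|x_i-x_j\|^2\le3\sum_i\|x_i-y\|^2$. So $y$ cannot be within distance $R$ of all three unless all three distances equal $R$. This gives the disjointness and $\sum\chi_x=\ind_{\bigcup b(x,R)}$. Finally, $\int\chi_x=\pi R^2-\sum c(\beta_i)$ and $\pi R^2-6c_0=1/\lambda$, which gives \eqref{eq:def}. The terms are non-negative because $c$ is convex and $\sum\beta_i\le\pi$.
\end{proof}

\subsection{Convex Shot-Noise Regulation}
The term in $\rho$ in \eqref{eq:A} pays for the possibility that a point lies closer to the receiver than the area it occupies. The next lemma removes this possibility.

\begin{lemma}[Balanced cells]\label{lem:bal}
For every $x\in X$ there is a function $0\le\tilde\chi_x\le\chi_x$ with mass at least $1/\lambda$, with centroid $x$, and with mean squared distance to $x$ at most $1/6$.
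\end{lemma}
\begin{proof}
See Appendix \ref{app:bal}.
\end{proof}

\begin{theorem}[Convex shot-noise regulation]\label{thm:cvx}
Let $X$ be an $H$-packing, and let $f$ be non-negative, non-increasing, and convex on $[-2H^2/3,\infty)$. Then
\begin{equation}\label{eq:cvx}
\sum_{x\in X}f(\|x\|^2)\le\nu\int_{-2H^2/3}^\infty f(u)\,\dd u.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:bal}, the mean of $\|y\|^2-1/6$ under $\tilde\chi_x$ is at most $\|x\|^2$. Jensen's inequality gives
\[
f(\|x\|^2)\le\lambda\int f(\|y\|^2-1/6)\,\tilde\chi_x(y)\,\dd y.
\]
Sum over $x$, use $\sum\tilde\chi_x\le1$, and pass to polar coordinates.
\end{proof}

\begin{remark}
For fixed $f$, the right side of \eqref{eq:cvx} is $\nu\int_0^\infty f+O(1)$ as $H\to0$, whereas $A_\ell$ contains a term of order $1/H$. Also, $f(u)=(n/\nu-2H^2/3-u)^+$ shows that any $n$ points of an $H$-packing satisfy $\sum\|x\|^2\ge n^2/(2\nu)-2H^2n/3$. This is a lower bound for the penny-packing problem of \cite{GS}.
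\end{remark}

\subsection{Extremal Configurations}
\begin{definition}[Regular path loss]
A function $\ell\colon[0,\infty)\to(0,\infty)$ is $K$-regular if it is continuous and non-increasing, $\int_0^\infty r\ell(r)\dd r<\infty$, and $\ell$ is $C^4$ on $(0,1)$ and on $(1,\infty)$, where it satisfies
\begin{equation}\label{eq:reg}
r^k|\ell^{(k)}(r)|\le K\frac{r}{1+r}\,\ell(r),\qquad k=1,\dots,4.
\end{equation}
\end{definition}
For $\alpha>2$, the functions $\min\{1,r^{-\alpha}\}$, $(1+r)^{-\alpha}$, $(1+r^\alpha)^{-1}$, and $(1+r^2)^{-\alpha/2}$ are all $K$-regular for some $K=K(\alpha)$.

\begin{theorem}[The lattice is the worst case]\label{thm:lat}
For all $K,\tau>0$ there is $H_0>0$ with the following property. Let $H\le H_0$, let $\ell$ be $K$-regular, and let $X$ be an $H$-packing that contains a point $t$ with $\|t\|\le\tau$. Then there is a lattice $\Lambda\ni t$ such that
\begin{equation}\label{eq:lat}
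\sum_{x\in X}\ell(\|x\|)\le\sum_{v\in\Lambda}\ell(\|v\|),
\end{equation}
and the inequality is strict unless $X$ is itself a lattice.
\end{theorem}
\begin{proof}
See Appendix \ref{app:lat}.
\end{proof}

\begin{remark}
Every packing can be enlarged to one with a point in $B(o,2H)$. So for small $H$, the optimal replacement of $A_\ell$ for hardcore processes is $\max_\Lambda\sum_{v\in\Lambda}\ell(\|v\|)$. By \eqref{eq:latid} and \eqref{eq:Eb} below, this equals $2\nu\int_0^\infty r\ell(r)\dd r+O(1)$. Hence \eqref{eq:A} exceeds the optimum by $\rho\int_0^\infty\ell+O(1)$, which is of order $1/H$.
\end{remark}

\begin{example}[The restriction on $H$ is needed]\label{ex:pent}
Let $\ell(r)=\min\{1,r^{-\alpha}\}$, $\tau=1$, and $H=0.58$. A regular pentagon inscribed in the unit circle has side $1.175\ldots>2H$. It is thus an $H$-packing, and its shot-noise is $5$. Among any four lattice points, two are at distance at least $2\sqrt3H>2.008$. So a lattice has at most three points in $B(o,1.004)$, and its shot-noise is at most $3+o(1)$ as $\alpha\to\infty$, uniformly over lattices. Therefore \eqref{eq:lat} fails for large $\alpha$.
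\end{example}

\section{Performance Guarantees in Device-to-Device Networks}\label{sec:d2d}
\subsection{System Model}
The typical receiver is at $o$ and is served by a transmitter $t\in\Phi$ with $\|t\|=\tau$. The path loss $\ell$ is continuous and non-increasing, $\ell(\tau)>0$, and the noise power is $W$. The interference is $I=\sum_{x\in\Phi\setminus\{t\}}h_x\ell(\|x\|)$, and the link reliability at SINR threshold $\theta>0$ is
\[
P_{\rm s}(\theta)\triangleq\Pr^o_\Psi\big(h_t\ell(\tau)>\theta(I+W)\mid\Phi\big).
\]
In the \emph{bipolar} model of \cite{FB}, every transmitter has one receiver, at distance $\tau$ in an independent uniform direction.

\subsection{Ball Regulation}
Let $k_\tau\triangleq\max\{k\colon s_k\le\tau\}$ and $I^*\triangleq\sum_{k\ge1,k\ne k_\tau}h_k\ell(s_k)$.

\begin{corollary}[Optimal reliability for all links]
Let $\Phi$ be $g$-ball regulated with respect to $\Psi$, and let the fading law have no atoms. Then $\Pr^o_\Psi$-a.s.,
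\[
P_{\rm s}(\theta)\ge\zeta^*(\theta)\triangleq\Pr\big(h_0\ell(\tau)>\theta(I^*+W)\big).
\]
No larger constant is valid for all such pairs $(\Phi,\Psi)$. If $\sum_k\Ex\min\{1,h_0\ell(s_k)\}<\infty$, then $\zeta^*(\theta)\to1$ as $\theta\to0$. Otherwise $\zeta^*\equiv0$.
\end{corollary}
\begin{proof}
Let $t$ be the $j$-th nearest point. Then $s_j\le\tau$, so $j\le k_\tau$. Compare the $k$-th nearest point with $s_{k-1}$ if $j<k\le k_\tau$, and with $s_k$ for the other $k\ne j$. This couples $I\le I^*$. For optimality, use the networks in the proof of Theorem \ref{thm:eq}, with $z_{k_\tau}$ moved to distance $\tau$ and serving the receiver. Their reliabilities have limit superior at most $\Pr(h_0\ell(\tau)\ge\theta(I^*+W))$, which equals $\zeta^*(\theta)$ since $h_0$ has no atoms. The last claim follows from the three-series theorem and the zero--one law for $I^*$.
\end{proof}

\begin{remark}
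The proofs of \cite[Theorems 5 and 6]{FB} apply to all these pairs, so $\zeta^*$ is at least as large as both of those bounds. For quadratic $g$ and $\ell(r)=\min\{1,r^{-\alpha}\}$ with $\alpha>2$, we have $\ell(s_k)\asymp k^{-\alpha/2}$. A guarantee therefore exists if and only if $\Ex h_0^{2/\alpha}<\infty$. This includes log-normal shadowing, which has no exponential moments.
\end{remark}

The extremal pairs above have more transmitters than receivers. Under hardcore regulation, the extremal network is bipolar.

\subsection{Hardcore Regulation}
\begin{corollary}[Exact worst case of dense networks]
For all $K,\tau>0$ there is $H_1>0$ such that the following holds a.s. in every $H$-hardcore bipolar network with $H\le H_1$ and $K$-regular path loss.
\begin{enumerate}
\item Without fading,
\[
I\le\max_{\|u\|=\tau}\sum_{v\in\Lambda_H\setminus\{o\}}\ell(\|v-u\|).
\]
\item With unit-mean Rayleigh fading, for every $\theta>0$ and with $a=\theta/\ell(\tau)$,
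\[
P_{\rm s}(\theta)\ge e^{-aW}\min_{\|u\|=\tau}\prod_{v\in\Lambda_H\setminus\{o\}}\frac1{1+a\ell(\|v-u\|)}.
\]
\end{enumerate}
The right sides are, respectively, the essential supremum of $I$ and the essential infimum of $P_{\rm s}(\theta)$ when $\Phi$ is the stationary triangular lattice.
\end{corollary}
\begin{proof}
Part 1) is Theorem \ref{thm:lat} with the term of $t$ removed from both sides. For 2), let $\tilde\ell=G\circ\ell$ with $G(y)=\log(1+ay)$, so that $P_{\rm s}(\theta)=\exp(-aW-\sum_{x\ne t}\tilde\ell(\|x\|))$. For $j\ge1$,
\[
|y^jG^{(j)}(y)|=(j-1)!\Big(\frac{ay}{1+ay}\Big)^j\le(j-1)!\,G(y).
\]
By the chain rule, $\tilde\ell$ is $K'$-regular with $K'$ depending only on $K$, and not on $a$. Apply Theorem \ref{thm:lat} to $\tilde\ell$. In the lattice network, the offset $u$ of the receiver is uniform on the circle, and both expressions are continuous in $u$. This gives the last claim.
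\end{proof}

\section{Performance Guarantees in Ad Hoc Networks}\label{sec:adhoc}
In an ad hoc network the receiver is itself a point of $\Phi$. The next bound holds for every $H$. Put $D=2H$.

\begin{corollary}[Total received power]\label{cor:adhoc}
Let $\ell\ge0$ be convex, non-increasing, and differentiable on $[D,\infty)$. For every $H$-packing $X\ni o$,
\begin{align}
\sum_{x\in X\setminus\{o\}}\ell(\|x\|)&\le6\ell(D)+4.488\,\ell(\sqrt3D)\nonumber\\
&\hspace{-3em}+0.921\,D|\ell'(\sqrt3D)|+2\nu\int_{\sqrt3D}^\infty r\ell(r)\,\dd r.\label{eq:adhoc}
\end{align}
\end{corollary}
\begin{proof}
See Appendix \ref{app:adhoc}.
\end{proof}

Table \ref{tab} compares \eqref{eq:adhoc} with the earlier bound $\rho\alpha/(\alpha-1)+\nu\alpha/(\alpha-2)$, which follows from either \cite{FB} or \cite{FBR}. The last row is attained by the lattice, so no valid bound can lie below it. Since $\log(1+ar^{-\alpha})$ is convex in $r$, Corollary \ref{cor:adhoc} also bounds the reliability under Rayleigh fading.

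\begin{table}[t]
\centering
\caption{Total power received at a node, $\ell(r)=r^{-\alpha}$ and $2H=1$.}\label{tab}
\begin{tabular}{|c|ccc|}\hline
&$\alpha=3$&$\alpha=4$&$\alpha=6$\\\hline\hline
Bound of \cite{FB,FBR}&16.324&12.092&9.795\\\hline
Corollary \ref{cor:adhoc}&11.360&7.945&6.486\\\hline
Triangular lattice&11.034&7.711&6.376\\\hline
\end{tabular}
\end{table}

\section{Discussion}
We have answered the achievability question of \cite{FB} for weak ball regulation and for dense hardcore networks. Three questions remain. First, the threshold $H_0$ in Theorem \ref{thm:lat} has not been computed, and the value that our proof would give is very small. Second, Example \ref{ex:pent} rules out a version of Theorem \ref{thm:lat} for all $H$, but it does not concern a receiver that belongs to the packing. We expect the last row of Table \ref{tab} to be the exact maximum, and have proved this only up to the gap shown there. Third, we have not determined the optimum under strong regulation by a general curve $g$.

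\appendix
\subsection{Proof for Lemma \ref{lem:bal}}\label{app:bal}
Take $x=o$ and consider the ring $7/15\le\|z\|<R$. Its part in a sector of half-angle $\beta$ has area $a_1\beta$ and first moment $a_2\sin\beta$ along the axis, where
\[
a_1=\tfrac{26}{225},\qquad a_2=\tfrac23\big(R^3-(\tfrac7{15})^3\big).
\]
Since $2c_0=0.06039\ldots$, $\beta_0a_1=0.06050\ldots$, and $a_2=0.06054\ldots$, we have
\begin{equation}\label{eq:num}
c_0/a_2\le1/2,\qquad a_1/a_2\le1/\beta_0.
\end{equation}
Let $b_i=c(\beta_i)R\cot\beta_i/c_0$. The ratio $c'(\beta)/\tan'(\beta)=2R^2\sin^2\beta\cos^2\beta$ increases on $(0,\beta_0]$, hence so does $c(\beta)/\tan\beta$. As $R\cot\beta_0=1$, this gives $0\le b_i\le1$. As $\beta\cot\beta$ decreases, we also have
\begin{equation}\label{eq:bi}
c(\beta_i)\le c_0b_i\beta_i/\beta_0.
\end{equation}
Obtain $\tilde\chi_x$ from $\chi_x$ by subtracting $(1-b_i)c_0/a_2$ on the part of the ring in the $i$-th sector, and $c_0/a_2$ on the rest of the ring. By \eqref{eq:num}, $\tilde\chi_x\ge0$. We now examine the removed mass $\ind_{b(o,R)}-\tilde\chi_x$.

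In the $i$-th sector, its first moment points along the axis and equals
\[
c(\beta_i)R\cos\beta_i+(1-b_i)c_0\sin\beta_i=c_0\sin\beta_i.
\]
This is the moment that the constant density $c_0/a_2$ on the ring has in that sector. The total removed moment is therefore that of a uniform ring, namely zero.

By \eqref{eq:num} and \eqref{eq:bi}, the mass removed in the $i$-th sector is at most $c(\beta_i)+(1-b_i)c_0\beta_i/\beta_0\le c_0\beta_i/\beta_0$. Outside the sectors, at most $c_0/(2\beta_0)$ is removed per radian. The total is at most $6c_0$, so the remaining mass is at least $1/\lambda$.

Finally, the mean of $\|z\|^2$ on $b(o,R)$ is $1/6$. Mass is removed only where $\|z\|\ge1-R$, and $(1-R)^2>1/6$. So the mean does not increase.

\subsection{Proof for Theorem \ref{thm:lat}}\label{app:lat}
Let $L=1/(2H)$ and rescale to spacing $1$. The weight becomes $w(x)=\ell(\|x\|/L)/\ell(0)$, and $\|t\|\le\tau L$. Below, $C$ and the constants in $O(\cdot)$ depend only on $K$ and $\tau$, and $L$ is large in terms of them. By \eqref{eq:reg}, away from $o$ and from the circle $\|x\|=L$,
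\begin{equation}\label{eq:w}
\|\nabla^kw(x)\|\le C\frac{w(x)\|x\|^{1-k}}{L+\|x\|},\qquad1\le k\le4.
\end{equation}
Integrating \eqref{eq:reg} for $k=1$ gives, for $A\ge1$,
\begin{equation}\label{eq:dbl}
w(y)\le A^Kw(x)\quad\text{if }L+\|x\|\le A(L+\|y\|).
\end{equation}
Adding points increases the left side of \eqref{eq:lat} strictly. So we may assume that $X$ is saturated, i.e., every point of the plane is at distance less than $1$ from $X$. Put
\[
\Delta\triangleq\sum_{x\in X}w(x)\delta(x),\qquad S(r)\triangleq\sum_{x\in X\cap B(o,r)}\delta(x).
\]
We shall find a lattice $\Lambda\ni t$ with
\begin{equation}\label{eq:goal}
\sum_Xw\le\sum_\Lambda w-\Delta/2.
\end{equation}

\subsubsection{Points of small defect}
Identify $\R^2$ with $\mathbb C$. Let $\chi^\varphi$ be the cell of $o$ in the lattice of orientation $\varphi$, i.e., the one in which $o$ has the neighbors $e^{\mathrm i(\varphi+k\pi/3)}$.

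The function $c_0\beta/\beta_0-c(\beta)$ is concave, vanishes at $0$ and $\beta_0$, and is positive in between. So \eqref{eq:def} gives
\[
\sum_i\min\{\beta_i,\beta_0-\beta_i\}+\Big(\pi-\sum_i\beta_i\Big)\le C\delta(x).
\]
Let $\delta(x)\le\delta_0$, a small absolute constant. The number $n$ of indices with $\beta_i>\beta_0/2$ satisfies $|n\beta_0-\pi|\le C\delta(x)$, so $n=6$. These six angles are $\beta_0-O(\delta(x))$, and their sectors are disjoint. Hence, for some $\varphi(x)$, the six neighbors are within $C\delta(x)$ of the points $x+e^{\mathrm i(\varphi(x)+k\pi/3)}$. There is no seventh neighbor, since it would be within $R+O(\delta_0)<1$ of one of the six. It follows that
\begin{equation}\label{eq:stab}
\int|\chi_x(y)-\chi^{\varphi(x)}(y-x)|\,\dd y\le C\delta(x).
\end{equation}
If $\delta(x)>\delta_0$, choose $\varphi(x)$ arbitrarily; then \eqref{eq:stab} is trivial. If $\Delta=0$, every point has six neighbors forming a regular hexagon of side $1$, and $X$ is a lattice. So \eqref{eq:goal} implies the whole theorem.

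\subsubsection{Reduction to a residual}
Fix a smooth radial signed function $\kappa$, supported in $B(o,1)$, with $\int\kappa=1$ and $\int\|z\|^2\kappa=-\lambda\int\|z\|^2\chi^0$. Let $\kappa_\varphi=\lambda\chi^\varphi*\kappa$. This kernel is smooth, even, and supported in $B(o,2)$, and it has integral $1$. By six-fold symmetry and the choice of $\kappa$, its moments of orders $1$, $2$, and $3$ vanish. Define
\[
V=\lambda\,w*\kappa,\qquad E(x,\varphi)=w(x)-(w*\kappa_\varphi)(x).
\]
For a function $F(x,\varphi)$ of period $\pi/3$ in $\varphi$, write $F[X]=\sum_{x\in X}F(x,\varphi(x))$. For a lattice, $\varphi(x)$ is its orientation.

By \eqref{eq:w}, $V=\lambda w(x)(1+O(1/L))$ on $B(x,R)$; in particular $V>0$. The function $\chi_x-\chi^{\varphi(x)}(\cdot-x)$ has integral $\delta(x)$. Using \eqref{eq:stab} and $\lambda>1$,
\[
\int V\chi_x\ge w(x)-E(x,\varphi(x))+w(x)\delta(x).
\]
Summing with Lemma \ref{lem:cell} gives $\sum_Xw\le\int V+E[X]-\Delta$. For a lattice, every step is an equality:
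\begin{equation}\label{eq:latid}
\sum_\Lambda w=\int V+E[\Lambda],\qquad\int V=\lambda\int w.
\end{equation}
Thus it suffices to find $\Lambda\ni t$ with $|E[X]-E[\Lambda]|\le\Delta/2$.

Write $s=\|x\|-L$. The quantities $|E|$, $\|\nabla_xE\|$, and $|\partial_\varphi E|$ are at most
\begin{equation}\label{eq:Eb}
\begin{cases}
\dfrac{Cw(x)}{(1+\|x\|)^3(L+\|x\|)},&|s|\ge3,\\[2mm]
C/L,&|s|\le3.
\end{cases}
\end{equation}
For $\|x\|\ge3$ and $|s|\ge3$, this follows from Taylor's formula, the vanishing moments, and \eqref{eq:w} with $k=4$. Elsewhere it follows from \eqref{eq:w} with $k=1$.

\subsubsection{Local lattices}
For $x\in X$, let $\Lambda_x$ be the lattice through $x$ of orientation $\varphi(x)$. For $y\in\R^2$, let $\Lambda_y=\Lambda_x$ for a point $x\in X$ nearest to $y$, and put $\mu(y)=\sum_{x\in X\cap B(y,7)}\delta(x)$. For two lattices define
\begin{align*}
\omega(\Lambda,\Lambda')&=\min_T|\angle T|,\\
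d_y(\Lambda,\Lambda')&=\min_T\big(|\angle T|+\|Ty-y\|\big),
\end{align*}
where $T$ ranges over the orientation-preserving isometries with $T\Lambda=\Lambda'$, and $\angle T$ is the rotation angle. Both quantities are bounded by $2$ and satisfy the triangle inequality.

Suppose that $\mu(y)$ is below a small absolute constant. If $x,x'\in X\cap B(y,7)$ are neighbors, Step 1 applied at both ends of the edge $xx'$ gives $d_y(\Lambda_x,\Lambda_{x'})\le C\mu(y)$. Each $v\in\Lambda_y\cap B(y,4)$ is reached in at most five lattice steps from the point of $X$ nearest to $y$. Following the corresponding neighbors in $X$, we obtain $x_v\in X$ with
\begin{equation}\label{eq:loc}
\|x_v-v\|+d_y(\Lambda_{x_v},\Lambda_y)\le C\mu(y).
\end{equation}
Every $x\in X\cap B(y,3)$ is within $R$ of such a $v$, hence within less than $1$ of $x_v$, and so equals $x_v$. We draw two consequences, which hold without any assumption on $\mu$.

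First, $d_y(\Lambda_y,\Lambda_{y'})\le C\mu(y)$ whenever $\|y-y'\|\le1$; this is trivial if $\mu(y)$ is not small. Divide a segment $[p,p']$ into the smallest number of equal steps of length at most $1$, and compose the resulting isometries. An isometry $T$ satisfies $\|Ty-y\|\le\|Tz-z\|+|\angle T|\|y-z\|$. Hence, for all $y$,
\begin{equation}\label{eq:chain}
\begin{aligned}
\omega(\Lambda_p,\Lambda_{p'})&\le C\sum\nolimits'\delta(z),\\
d_y(\Lambda_p,\Lambda_{p'})&\le C\sum\nolimits'\delta(z)(1+\|y-z\|),
\end{aligned}
\end{equation}
where $\sum'$ runs over the $z\in X$ within distance $7$ of $[p,p']$.

Second, let $\|F\|_v$ be the sum of the supremum and the Lipschitz constant of $F$ on $B(v,1)\times\R$. For every lattice $\Lambda$,
\begin{equation}\label{eq:cmp}
|F[X]-F[\Lambda]|\le C\sum_{v\in\Lambda}\|F\|_v\big(\mu(v)+d_v(\Lambda,\Lambda_v)\big).
\end{equation}
To see this, group the points of $X$ by the Voronoi cells of $\Lambda$, and let $\epsilon=\mu(v)+d_v(\Lambda,\Lambda_v)$. If $\epsilon$ is small, \eqref{eq:loc} shows that the cell of $v$ contains exactly one point of $X$, whose position and orientation are within $C\epsilon$ of those of $v$. Otherwise, it is enough that the cell contains $O(1)$ points.

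\subsubsection{Choice of the lattice}
Let $p'$ be uniform in $B(o,L)$, and fix $p$ and $z$. The probability that $[p,p']$ passes within $7$ of $z$ is at most
\begin{equation}\label{eq:cone}
C\,\frac{1+\|p\|/L}{1+\|z-p\|},
\end{equation}
and it is zero unless $\|z\|\le\max\{\|p\|,L\}+7$. Indeed, for $\|z-p\|\ge14$, the point $p'$ must lie in a cone with apex $p$ and angle $O(1/\|z-p\|)$. This cone meets $B(o,L)$ in an area $O(L(L+\|p\|)/\|z-p\|)$.

By averaging over $B(o,L)$, there is $p^*\in B(o,L)$ with
\[
\sum_{z\in X\cap B(o,2L)}\frac{\delta(z)}{1+\|z-p^*\|}\le\frac{CS(2L)}{L}.
\]
Join $p^*$ to $y$ by the segments $[p^*,p']$ and $[p',y]$. Apply \eqref{eq:chain} to both, and average over $p'$ using \eqref{eq:cone} with $p=p^*$ and $p=y$. This gives
\[
d_y(\Lambda_{p^*},\Lambda_y)\le C(1+\|y\|/L)\,S(\|y\|+2L).
\]
For $y=t$, it shows that $t$ is within $CS((2+\tau)L)$ of $\Lambda_{p^*}$. Let $\Lambda$ be the translate of $\Lambda_{p^*}$ through $t$ by a shortest vector. Then for all $y$,
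\begin{equation}\label{eq:rig}
d_y(\Lambda,\Lambda_y)\le C(1+\|y\|/L)\,S(\|y\|+(2+\tau)L).
\end{equation}
The same averaging, applied to $\omega$, gives for $\|y\|=L$
\begin{equation}\label{eq:ang}
\omega(\Lambda,\Lambda_y)\le C\sum_{z\in X\cap B(o,2L)}\frac{\delta(z)}{1+\|z-y\|}.
\end{equation}

\subsubsection{Away from the circle $\|x\|=L$}
Let $\psi$ be a Lipschitz function of $s$ with values in $[0,1]$, equal to $1$ for $|s|\le3$ and to $0$ for $|s|\ge4$. Put $E_0=(1-\psi)E$. By \eqref{eq:Eb}, \eqref{eq:cmp}, and \eqref{eq:rig},
\[
|E_0[X]-E_0[\Lambda]|\le\frac CL\sum_{v\in\Lambda}\frac{w(v)\,S(\|v\|+(2+\tau)L)}{(1+\|v\|)^3}.
\]
If $z$ contributes to $S(\|v\|+(2+\tau)L)$, then $w(v)\le Cw(z)$ by \eqref{eq:dbl}. Since $\sum_v(1+\|v\|)^{-3}\le C$, the right side is at most $C\Delta/L$.

\subsubsection{Near the circle}
Here \eqref{eq:Eb} sums to $O(1)$ only, and we need cancellation. By \eqref{eq:dbl}, $S((3+\tau)L)\le C\Delta$. Let $M=\lfloor L^{1/3}\rfloor$. Place $n=\lceil2\pi L/M\rceil$ equally spaced points $y_j=Le_j$ on the circle. Let $\psi_j$ be the piecewise linear partition of unity in the polar angle with these nodes, and put $F_j=\psi\psi_jE$. Then $\psi E=\sum_jF_j$ and $\|F_j\|_v\le C/L$. The support of $F_j$ lies in $B(y_j,M+4)$, and $O(M)$ points of any lattice are within distance $1$ of it.

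We pass from $X$ to $\Lambda$ through $\Lambda_{y_j}$. By \eqref{eq:cmp} and \eqref{eq:chain},
\[
|F_j[X]-F_j[\Lambda_{y_j}]|\le\frac{CM^2}{L}\sum_{z\in X\cap B(y_j,M+12)}\delta(z).
\]
These balls have bounded overlap, so the sum over $j$ is at most $CM^2\Delta/L$.

Next, $\Lambda_{y_j}$ is obtained from $\Lambda$ by a translation of length at most $2d_{y_j}(\Lambda,\Lambda_{y_j})$, followed by a rotation of angle $\omega_j=\omega(\Lambda,\Lambda_{y_j})$ about a point within distance $1$ of $y_j$. Indeed, if $d_{y_j}<\pi/6$, the isometry that realizes it has the minimal angle. Otherwise, take an isometry of minimal angle that moves $y_j$ by at most $1$. By \eqref{eq:rig}, the translation has length at most $C\Delta$. The rotation changes $F_j[\cdot]$ by at most $CM^2\omega_j/L$, and $\sum_j\omega_j\le C\Delta\log L$ by \eqref{eq:ang}. Therefore
\begin{equation}\label{eq:near}
|(\psi E)[X]-(\psi E)[\Lambda]|\le C\Delta\Big(\frac{M^2\log L}{L}+\sum_j\eta_j\Big),
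\end{equation}
where $\eta_j$ is the Lipschitz constant of $u\mapsto F_j[\Lambda+u]$. It remains to show that $\sum_j\eta_j\to0$.

Let $\varphi$ be the orientation of $\Lambda$, and let $J=(\ell'(1+)-\ell'(1-))/\ell(0)$, so that $|J|\le K$. For $x$ in the support of $F_j$ and $\|z\|\le2$, we have $\|x+z\|-L=s+e_j\cdot z+O(M/L)$ and, a.e.,
\[
\nabla w(x+z)=\frac{e_j}{L}\Big(\frac{\ell'(1-)}{\ell(0)}+J\ind(\|x+z\|>L)\Big)+O\Big(\frac M{L^2}\Big).
\]
Since $\kappa_\varphi$ is bounded, $\|\nabla\psi_j\|\le C/M$, and $M^2\le L$, this and \eqref{eq:Eb} give
\begin{gather*}
\nabla_xF_j(x,\varphi)=\frac{J}{L}\,e_j\,\psi_j(x)\,Q_j(s)+O\Big(\frac1{LM}\Big),\\
Q_j(s)\triangleq\ind(s>0)-\int\ind(s+e_j\cdot z>0)\,\kappa_\varphi(z)\,\dd z.
\end{gather*}
The function $Q_j$ vanishes for $|s|>2$ and has total variation $O(1)$. It is odd for $s\ne0$ because $\kappa_\varphi$ is even, so $\int Q_j=0$.

A \emph{polar box} is a set on which $s$ ranges over an interval $I\subset[-4,4]$, and the arc length coordinate on the circle ranges over an interval $I'$ within distance $M$ of $y_j$. Let $\mathcal D_j$ be the supremum, over polar boxes and translates of $\Lambda$, of the absolute difference between the number of lattice points in the box and $\lambda|I||I'|$. The product $\psi_jQ_j$ is a signed mixture of indicators of polar boxes, of total mass $O(1)$. The terms $\lambda|I||I'|$ cancel in this mixture because $\int Q_j=0$. Summing $\nabla_xF_j$ over $\Lambda+u$, we obtain
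\begin{equation}\label{eq:eta}
\eta_j\le C(1+\mathcal D_j)/L.
\end{equation}

For a unit vector $e$, define $\mathcal D(e)$ in the same way, using rectangles with a side of length at most $10$ parallel to $e$ and the other side of length at most $3M$. Let $e$ be within angle $\pi/n$ of $e_j$. Since $M^3\le L$, every polar box lies between two such rectangles (the inner one possibly empty) whose areas are $|I||I'|+O(1)$. Hence $\mathcal D_j\le C+\mathcal D(e)$, and
\[
\frac1n\sum_j\mathcal D_j\le C+\overline{\mathcal D},
\]
where $\overline{\mathcal D}$ is the mean of $\mathcal D(e)$ over all directions. This mean depends only on $M$.

Clearly $\mathcal D(e)\le CM$. If $e^\perp$ is not parallel to a lattice vector, then $\mathcal D(e)=o(M)$. To see this, count the points of a rectangle along lattice rows transverse to its long side. Apart from $O(1)$ rows at the ends, the $k$-th row meets the rectangle in an interval of fixed length whose endpoint is $k\xi+\text{const}$ modulo $1$, where $\xi=\xi(e)$ is irrational. The discrepancy of the sequence $(k\xi)$ tends to zero by Weyl's theorem \cite[Chap. 2]{KN}, and this is uniform over intervals and shifts. By dominated convergence, $\overline{\mathcal D}=o(M)$.

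Now \eqref{eq:eta} and $n\le CL/M$ give $\sum_j\eta_j\le C(1+\overline{\mathcal D})/M\to0$. Together with Step 5 and \eqref{eq:near}, this shows that $|E[X]-E[\Lambda]|\le\Delta/2$ once $L$ exceeds a constant depending only on $K$ and $\tau$. This proves \eqref{eq:goal}.

\subsection{Proof for Corollary \ref{cor:adhoc}}\label{app:adhoc}
Let $D=1$ and $\gamma(r)=\arccos(r/2)-\pi/6$. The same angular radius is used on the sphere in \cite{halesD}. We first show that
\begin{equation}\label{eq:gam}
\sum_{x\in X,\ 1\le\|x\|\le\sqrt3}\gamma(\|x\|)\le\pi.
\end{equation}
Consider two points with norms $2\cos A$ and $2\cos A'$, where $A,A'\in[\pi/6,\pi/3]$, and put $\Sigma=A+A'$. If the angle between them were $\Sigma-\pi/3$, their squared distance would be
\begin{multline*}
4+4\cos\Sigma\cos(A-A')\\-4\big(\cos\Sigma+\cos(A-A')\big)\cos(\Sigma-\pi/3).
\end{multline*}
For fixed $\Sigma$, this is non-decreasing in $|A-A'|$, which is at most $2\pi/3-\Sigma$. At that value, one of $A,A'$ equals $\pi/3$ and the expression equals $1$. So the actual angle is at least $\Sigma-\pi/3$, which is the sum of the two values of $\gamma$. Summing around the origin gives \eqref{eq:gam}.

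Let $b=|\ell'(\sqrt3)|/(2\sqrt3)$. Define $f(u)=\ell(\sqrt u)$ for $u\ge3$, and $f(u)=\ell(\sqrt3)+b(3-u)$ for $u\le3$. Since $\ell(\sqrt u)$ is convex on $[1,\infty)$, the function $f$ is convex and non-increasing, and $f(1)\le\ell(1)$. On $[1,\sqrt3]$, the function $\ell(r)-f(r^2)$ is convex, $\gamma$ is concave, and both vanish at $\sqrt3$. Hence, on this interval,
\[
\ell(r)-f(r^2)\le\big(\ell(1)-f(1)\big)\,\gamma(r)/\gamma(1),\qquad\gamma(1)=\pi/6.
\]
By \eqref{eq:gam} and Theorem \ref{thm:cvx},
\begin{align*}
\sum_{x\ne o}\ell(\|x\|)&\le6\big(\ell(1)-f(1)\big)-f(0)+\nu\int_{-1/6}^\infty f(u)\,\dd u\\
&=6\ell(1)+\Big(\frac{19\nu}6-7\Big)\ell(\sqrt3)\\
&\quad+\Big(\frac{361\nu}{72}-15\Big)b+2\nu\int_{\sqrt3}^\infty r\ell(r)\,\dd r.
\end{align*}
With $\nu=2\pi/\sqrt3$, the two coefficients in parentheses are $4.4873\ldots$ and $3.1883\ldots<0.921\cdot2\sqrt3$. This gives \eqref{eq:adhoc}.

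\end{document}
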